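# Parameterized Complexity of Approximate Nash Equilibria in Sparse Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A two-player game $(A,B)$ is $s$-sparse if every column of $A+B$ has at most $s$ non-zero entries. Barman (STOC 2015) showed that an $\varepsilon$-Nash equilibrium of such a game with $n$ strategies can be found in time $n^{O(\log s/\varepsilon^2)}$. This is polynomial only for constant $s$. It leaves open whether $s$ can be removed from the exponent, and how sparse a game must be to admit a polynomial-time approximation scheme (PTAS).

We give a deterministic algorithm with running time $2^{O(s/\varepsilon)}n^{O(1/\varepsilon)}$, and hence a PTAS for all $s=O(\log n)$. More precisely, the running time is $n^{O(\psi)}$ for $\psi=\varepsilon^{-1}+\varepsilon^{-2}\ln\bigl(1+\varepsilon\sqrt{s/\ln n}\bigr)$, and the welfare of the output is at least that of the best exact equilibrium minus $\varepsilon$. With this welfare guarantee the result is tight: under Gap-ETH, the exponent $\psi$ is optimal up to an absolute constant, for every small fixed $\varepsilon$ and throughout the range $1\le s\le n$. The algorithm builds on the fractional cover argument that Bandyapadhyay, Fomin, Golovach and Simonov, following Marx, used for categorical clustering.

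## 1 Introduction

Zero-sum games can be solved by linear programming, whereas finding a Nash equilibrium of a general two-player game is PPAD-complete [10]. Approximation helps only in part. Lipton, Markakis and Mehta [20] find an $\varepsilon$-equilibrium in time $n^{O(\log n/\varepsilon^2)}$, and Rubinstein [25] proved that quasi-polynomial time is necessary under the exponential time hypothesis for PPAD. It is therefore natural to ask how far a game may be from zero-sum and still admit a PTAS.

One measure of this distance is the rank of $A+B$. Constant rank gives a PTAS [18], and so does logarithmic rank [3]. Another measure, introduced by Barman [7], is the number $s$ of non-zero entries in a column of $A+B$. Think of two competitors whose interests are exactly opposed, except that each action of one of them has a few replies that create or destroy joint value. Such a game can have full rank, and $A$ and $B$ can both be dense. Barman's algorithm is a PTAS when $s$ is constant. For logarithmic $s$ it takes time $n^{O(\log\log n/\varepsilon^2)}$, and to our knowledge this bound has not been improved.

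The goal of this paper is to determine how the complexity depends on $s$.

## 2 Our results

A *game* is a pair of rational matrices $A,B\in[-1,1]^{m\times n}$, where $m\le n$ and $n\ge3$. Columns can be duplicated to meet these conditions without changing the sparsity. Let $\Delta_n$ be the set of probability vectors in $\mathbb R^n$. For $x\in\Delta_m$ and $y\in\Delta_n$, the *regrets* of the two players are
$$\max_i (Ay)_i-x^\top Ay\qquad\text{and}\qquad \max_j(B^\top x)_j-x^\top By .$$
The pair is an *$\varepsilon$-equilibrium* if both regrets are at most $\varepsilon$. Its *welfare* is $x^\top(A+B)y$. We omit factors polynomial in the input length from our upper bounds.

> **Best Approximate Equilibrium**
>
> *Input:* An $s$-sparse game $(A,B)$ and a rational $\varepsilon\in(0,1]$.
>
> *Task:* Find an $\varepsilon$-equilibrium of welfare at least $W^*-\varepsilon$, where $W^*$ is the maximum welfare of an exact equilibrium.

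Our bounds are expressed through the function
$$\psi(n,s,\varepsilon)=\frac1\varepsilon+\frac1{\varepsilon^2}\ln\Bigl(1+\varepsilon\sqrt{\frac{s}{\ln n}}\Bigr).$$

**Theorem 1.** *Best Approximate Equilibrium can be solved deterministically in time $n^{O(\psi(n,s,\varepsilon))}$, and in particular in time $2^{O(s/\varepsilon)}n^{O(1/\varepsilon)}$.*

The second bound follows from $\psi\ln n\le(\ln n+\sqrt{s\ln n})/\varepsilon$. Thus, for fixed $\varepsilon$, the problem is fixed-parameter tractable in $s$, and it has a PTAS whenever $s=O(\log n)$. The exponent has three regimes. Barman's exponent is $O(\varepsilon^{-2}\log s)$ in each of them.

| Sparsity | Order of $\psi$ |
|---|---|
| $s\le\ln n$ | $\varepsilon^{-1}$ |
| $\ln n\le s\le\varepsilon^{-2}\ln n$ | $\varepsilon^{-1}\sqrt{s/\ln n}$ |
| $s\ge\varepsilon^{-2}\ln n$ | $\varepsilon^{-2}\ln(2\varepsilon^2s/\ln n)$ |

All three regimes are optimal under the Gap Exponential Time Hypothesis (Gap-ETH). Call an integer function $s(n)$ *regular* if $1\le s(n)\le n$, $s(2n)\le4s(n)$, and $s(n)$ is computable in time $O(n)$.

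**Theorem 2.** *Assuming Gap-ETH, there are constants $c,\varepsilon_0>0$ such that the following holds. For every fixed rational $\varepsilon\in(0,\varepsilon_0]$ and every regular function $s$, no algorithm solves Best Approximate Equilibrium on $s(n)$-sparse games with $O(\log n)$-bit payoffs in time $O(n^{c\,\psi(n,s(n),\varepsilon)})$.*

In particular, there is no PTAS for any regular $s=\omega(\log n)$, and the exponent $1/\varepsilon$ is needed already for $s=1$.

Theorem 2 uses the welfare guarantee. For finding an arbitrary $\varepsilon$-equilibrium, Theorem 1 still applies, but our evidence that $\log n$ is the threshold is weaker. In a *cubic polymatrix game*, $N$ players with two actions each are the vertices of a bipartite graph of maximum degree three. Each edge pays each endpoint an amount in $[0,1]$ that depends on the two actions.

**Theorem 3.** *Suppose that, for some $s(n)=\omega(\log n)$, there is a PTAS for finding an arbitrary approximate equilibrium of an $s(n)$-sparse game. Then for all fixed $\alpha,\gamma>0$, a mixed profile of a cubic polymatrix game with average regret at most $\gamma$ can be found in time $O(2^{\alpha N})$.*

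We know of no such algorithm. The conjectures of [5] give a lower bound of $2^{\tilde\Omega(N)}$ for this task, which falls short of excluding one by polylogarithmic factors in the exponent.

We derive Theorem 1 from an algorithm for a more general geometric problem.

> **Sparse Hull Cover**
>
> *Input:* A rational matrix $C\in[-1,1]^{m\times n}$ whose columns have $\ell_1$-norm at most $s$, and a rational $\varepsilon\in(0,1]$.
>
> *Task:* List a set $U\subset\mathbb R^m$, called an *$\varepsilon$-cover*, such that for every $y\in\Delta_n$ some $u\in U$ satisfies $\|Cy-u\|_\infty\le\varepsilon$.

**Theorem 4.** *Sparse Hull Cover can be solved deterministically in time $n^{O(\psi(n,s,\varepsilon))}$, with $|U|\le n^{O(\psi(n,s,\varepsilon))}$.*

The next lemma connects the two problems. It is essentially known [3, 7, 18].

**Lemma 5.** *Given an $(\varepsilon/4)$-cover $U$ for $(A+B)/2$, Best Approximate Equilibrium can be solved with $|U|$ linear programs of polynomial size.*

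Theorem 1 follows, even under the weaker assumption that the columns of $A+B$ have $\ell_1$-norm $O(s)$.

**Dense subgraphs.** Barman's other main application, additive approximation of dense subgraphs, benefits in the same way.

**Corollary 6.** *Suppose that one side of a bipartite graph has $n$ vertices, all of degree at most $s$. In time $n^{O(\psi(n,s,\varepsilon))}$ one can find $k$-element sets $S,T$, one on each side, whose density $e(S,T)/k^2$ is within $\varepsilon$ of the maximum.*

**Related Work.** A more restrictive notion of sparsity bounds the number of non-zero entries in every row and column of both $A$ and $B$. Such games have no fully polynomial approximation scheme unless PPAD $\subseteq$ P [10], but they have a simple PTAS [12]. Their equilibria of small support were studied from the parameterized viewpoint in [17]. See [8] for recent work on sparse win-lose games.

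Covers of the convex hull of the columns of a matrix were studied in [2, 3], in connection with approximate rank and VC-dimension. Barman builds his cover by sampling $O(\log s/\varepsilon^2)$ columns and trying every possible sample.

For general games and constant $\varepsilon$, the welfare problem is known to be hard under the planted clique hypothesis [16] and under ETH [9]. Our second reduction from 3-SAT is related to birthday repetition [1, 9], in the partition form of [5]. The proof of Theorem 3 is an unbalanced version of the reduction in [5].

**Paper Outline.** Section 3 explains the ideas. Section 4 proves Theorem 4, and Section 5 derives Theorem 1 and Corollary 6. Section 6 contains the lower bounds, and Section 7 lists open problems.

## 3 Our Techniques

A set $S$ of vertices of a hypergraph has *fractional cover number* at most $\rho$ if the edges can be given non-negative weights of total $\rho$ so that each vertex of $S$ receives weight at least one.

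Our starting point is the structural lemma of Bandyapadhyay, Fomin, Golovach and Simonov [6], which extends an argument of Marx [23]. They compare an unknown optimal tuple of cluster centers with a known reference tuple. Every tuple of input points gives a hyperedge, namely the set of positions where it differs from the reference. Each position where the optimum differs from the reference lies in at least half of the hyperedges coming from the unknown clusters. So the set of these positions has bounded fractional cover number, and Marx's enumeration theorem lists all candidates for it. Describing the set by sampled hyperedges would put a logarithm in the exponent of $n$, while the enumeration puts only the fractional cover number there.

### 3.1 From clusters to mixed strategies

The $\log s$ in Barman's exponent is a logarithm of exactly this kind. Take the zero-sum game $(A,-A)$ as the reference. Column $j$ gives the hyperedge of rows where $B$ differs from $-A$, and the equilibrium strategy $y$ takes the place of the unknown cluster.

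A row matters only if its entry in $(A+B)y$ has magnitude $\Omega(\varepsilon)$. Such a row lies in an $\Omega(\varepsilon)$ fraction of the hyperedges, weighted by $y$. Hence the rows that matter form a set of fractional cover number $O(1/\varepsilon)$. We enumerate this set instead of the support of $y$, and recover a strategy afterwards by linear programming.

### 3.2 Reaching the optimal exponent

The enumeration used in [6, 23] has an overhead of at least $|S|^{\Omega(|S|)}$, which is superpolynomial when $|S|$ is about $\log n$. We prove a counting lemma without this overhead: a hypergraph with $n$ edges of size at most $s$ has at most $e^{e\rho s}n^\rho$ vertex sets of fractional cover number at most $\rho$. Like the Friedgut–Kahn theorem [14] behind Marx's method, it is proved with entropy. The main step is Csiszár's inequality for information projections [11].

For larger $s$ we guess only a short *fingerprint* of the relevant rows. The fingerprint determines a small *container* that holds all of them, in the spirit of [19]. We then describe the values on the container by multiplicative updates, as in [26]. A row of smaller degree allows a larger step, and this produces the square root in $\psi$.

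## 4 The Algorithm for Sparse Hull Cover

Let $M_{ij}=|C_{ij}|$. Then $\sum_i(Mw)_i\le s$ for every $w\in\Delta_n$.

### 4.1 Structural Lemma

For $p\in(0,1]$, call a set $S$ of rows *$p$-heavy* if some $w\in\Delta_n$ satisfies $(Mw)_i\ge p$ for all $i\in S$. When $M$ is the incidence matrix of a hypergraph, this says that $S$ has fractional cover number at most $1/p$.

**Lemma 7 (Structural Lemma).** *The number of $p$-heavy sets of size $k$ is at most $n^{1/p}(es/p)^k/k!$. The $p$-heavy sets of size at most $k$ can be listed in polynomial time per set.*

*Proof.* Subsets of a $p$-heavy set are $p$-heavy, and being $p$-heavy can be tested by linear programming. A depth-first search that adds rows in increasing order therefore lists the sets.

For a $p$-heavy set $S$, let $w^S$ maximize the entropy $H(w)=-\sum_jw_j\ln w_j$ over the polytope
$$Q_S=\{w\in\Delta_n:(Mw)_i\ge p\text{ for all }i\in S\},$$
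and put $h(S)=H(w^S)$. We claim that if $S'=S\cup\{i\}$ is $p$-heavy, then
$$e^{h(S')/p}\le\frac ep\,(Mw^S)_i\;e^{h(S)/p}.\tag{1}$$

Write $w=w^S$, $w'=w^{S'}$, $q=(Mw)_i$ and $\beta=h(S)-h(S')\ge0$. Since $w'\in Q_S$, the derivative of $H$ at $w$ in the direction $w'-w$ is at most zero. This derivative would be $+\infty$ if $w_j=0<w'_j$ for some $j$. So the support of $w'$ lies in that of $w$, and the derivative equals $-\sum_j(w'_j-w_j)\ln w_j$. It follows that $-\sum_jw'_j\ln w_j\le H(w)$, that is,
$$\sum_jw'_j\ln\frac{w'_j}{w_j}\le\beta .$$

For $\lambda\ge0$, Jensen's inequality and the bound $e^{\lambda a}\le1+ae^\lambda$ for $a\in[0,1]$ give
$$\lambda p-\beta\le\sum_{j:\,w'_j>0}w'_j\ln\frac{w_je^{\lambda M_{ij}}}{w'_j}\le\ln\sum_jw_je^{\lambda M_{ij}}\le\ln(1+qe^\lambda)\le qe^\lambda .$$
Taking $\lambda=1+\beta/p$ yields $p\le qe^{1+\beta/p}$, which is (1).

Let $\Phi_k$ be the sum of $e^{h(S)/p}$ over the $p$-heavy sets of size $k$. Every $p$-heavy set of size $k+1$ has the form $S\cup\{i\}$ with $|S|=k$ in exactly $k+1$ ways. Summing (1) gives
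$$(k+1)\Phi_{k+1}\le\frac{es}{p}\,\Phi_k .$$
Finally, $\Phi_0=n^{1/p}$, and every term of $\Phi_k$ is at least one. ∎

From now on let $L=\lceil\ln n\rceil$. We assume that $s\ge3L$, since raising $s$ to this value changes $\psi$ by at most a constant factor.

To *reweight* a positive vector $w\in\Delta_n$ by $z\in[-\frac12,\frac12]^n$ is to multiply each $w_j$ by $1+z_j$ and then normalize. The outcome of several reweightings does not depend on their order. For $y\in\Delta_n$, define the potential $\phi_y(w)=\sum_jy_j\ln(1/w_j)$. It is non-negative, and it is at most $L$ when $w$ is uniform.

**Observation 8.** *Reweighting $w$ by $z$ decreases $\phi_y$ by at least $z\cdot(y-w)-\sum_jy_jz_j^2$.*

Indeed, the decrease equals $\sum_jy_j\ln(1+z_j)-\ln(1+z\cdot w)$, and $a-a^2\le\ln(1+a)\le a$ for $|a|\le\frac12$.

A *$p$-fingerprint* is a multiset $F$ of at most $8L/p$ rows whose underlying set is $p$-heavy. Let $w^F$ be obtained from the uniform vector by reweighting by $M_i/2$ for every $i\in F$, where $M_i$ is the $i$-th row of $M$. The *container* of $F$ is
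$$D_p(F)=\{i:(Mw^F)_i\ge p/4\}.$$
It has at most $4s/p$ elements.

**Lemma 9.** *There are at most $(2s/L)^{9L/p}$ $p$-fingerprints. For every $y\in\Delta_n$, the container of one of them includes all rows $i$ with $(My)_i\ge p$.*

*Proof.* Put $K=8L/p$ and $\Lambda=es/p\ge K$. By Lemma 7, the number of underlying sets is at most
$$n^{1/p}\sum_{k\le K}\frac{\Lambda^k}{k!}\le n^{1/p}\Bigl(\frac{\Lambda}{K}\Bigr)^Ke^K\le e^{L/p}\Bigl(\frac sL\Bigr)^K.$$
Each of them admits at most $2^K$ choices of multiplicities. Since $2s/L\ge e$, the first claim follows.

For the second claim, start with $F=\emptyset$. While some row $i\notin D_p(F)$ has $(My)_i\ge p$, add a copy of $i$ to $F$. By Observation 8, this decreases $\phi_y(w^F)$ by at least
$$\frac{(My)_i}2-\frac p8-\frac{(My)_i}4\ge\frac p8 .$$
So the process stops after at most $8L/p$ steps. The vector $y$ witnesses that the underlying set of $F$ is $p$-heavy. ∎

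### 4.2 The Algorithm

Let $\mathcal P=\{\varepsilon,2\varepsilon,4\varepsilon,\dots\}\cap(0,1]$. The algorithm goes through all ways of choosing, for every $p\in\mathcal P$,

- a $p$-fingerprint, whose container we denote by $D_p$, and
- a multiset $G_p$ of at most $8pL/\varepsilon^2$ pairs from $D_p\times\{-1,1\}$.

For each choice, it starts from the uniform vector and reweights by $\sigma\varepsilon C_i/(4p)$ for every $p\in\mathcal P$ and every $(i,\sigma)\in G_p$. Let $w$ be the result. The algorithm outputs the vector $u$ with $u_i=(Cw)_i$ for $i\in D_\varepsilon$ and $u_i=0$ otherwise.

### 4.3 Analysis

**Lemma 10.** *The output vectors form an $\varepsilon$-cover.*

*Proof.* Fix $y\in\Delta_n$, and for each $p\in\mathcal P$ take the fingerprint given by Lemma 9. If $i\notin D_\varepsilon$, then $|(Cy)_i|\le(My)_i<\varepsilon$, so $u_i=0$ is accurate enough.

For $i\in D_\varepsilon$, let $p(i)$ be the largest $p\in\mathcal P$ with $(My)_i\ge p$. If there is none, let $p(i)=\varepsilon$. In both cases $i\in D_{p(i)}$ and $(My)_i\le2p(i)$.

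Start with all $G_p$ empty. While there are $i\in D_\varepsilon$ and $\sigma\in\{-1,1\}$ with $\sigma\bigl((Cy)_i-(Cw)_i\bigr)>\varepsilon$, add $(i,\sigma)$ to $G_p$ for $p=p(i)$, and update $w$. By Observation 8, this decreases $\phi_y(w)$ by at least
$$\frac{\varepsilon}{4p}\cdot\varepsilon-\Bigl(\frac{\varepsilon}{4p}\Bigr)^2\cdot2p=\frac{\varepsilon^2}{8p}.$$
Hence the process stops with $|G_p|\le8pL/\varepsilon^2$ for every $p$. The algorithm considers this choice, and the corresponding output is within $\varepsilon$ of $Cy$ in every coordinate. ∎

### 4.4 Time Complexity

Put $\zeta=\varepsilon\sqrt{s/L}$. By Lemma 9, the logarithm of the number of choices of fingerprints is at most
$$\frac{18L}{\varepsilon}\ln\frac{2s}L\le\frac{18L}\varepsilon\Bigl(1+2\ln\bigl(1+\sqrt{s/L}\bigr)\Bigr)\le\frac{18L}\varepsilon+\frac{36L}{\varepsilon^2}\ln(1+\zeta).$$
The last step uses $\varepsilon\ln(1+a)\le\ln(1+\varepsilon a)$, which holds by concavity.

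The multiset $G_p$ has at most $b=8pL/\varepsilon^2$ elements, taken from a set of size at most $a=8s/p$. By the standard bound on binomial coefficients, there are at most $(1+b/a)^a(1+a/b)^b$ such multisets. We have $\sqrt{ab}=8L\zeta/\varepsilon^2$ and $b/a=(p/\zeta)^2$, so the logarithm of this number is
$$\frac{8L\zeta}{\varepsilon^2}\,f(p/\zeta),\qquad\text{where }f(r)=\frac{\ln(1+r^2)}r+r\ln(1+r^{-2}).$$

Note that $f(r)=f(1/r)$, and that $f(r)\le2r\ln(e/r)$ for $r\le1$. The numbers $p/\zeta$ form a geometric sequence of ratio two, so $\sum_pf(p/\zeta)=O(1)$. If $\zeta\ge1$, all of them are at most $1/\zeta$, and the sum is $O(\ln(e\zeta)/\zeta)$. Both for $\zeta<1$ and for $\zeta\ge1$ we obtain
$$\zeta\sum_{p\in\mathcal P}f(p/\zeta)=O(\ln(1+\zeta)).$$

The total number of choices is therefore $e^{O(L\psi)}=n^{O(\psi)}$. The fingerprints are listed using Lemma 7. Each choice needs $O(L/\varepsilon^2)$ reweightings, which can be carried out in exact rational arithmetic. This proves Theorem 4.

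## 5 Equilibria from Covers

*Proof of Lemma 5.* Let $C=(A+B)/2$. For each $u\in U$ we solve the following linearization of the Mangasarian–Stone program [21]. Maximize $2x^\top u$ over $x\in\Delta_m$ and $y\in\Delta_n$, subject to
$$\|Cy-u\|_\infty\le\varepsilon/4,\qquad (Ay)_i+(B^\top x)_j\le2x^\top u+\varepsilon/2\quad\text{for all }i,j.$$
We return a solution with the largest objective value over all $u$.

By the first constraint, the welfare of a feasible pair is within $\varepsilon/2$ of its objective value. By the second, the two regrets then sum to at most $\varepsilon$. Regrets are non-negative, so the pair is an $\varepsilon$-equilibrium.

Let $(x^*,y^*)$ be an exact equilibrium of welfare $W^*$, and let $u\in U$ be within $\varepsilon/4$ of $Cy^*$. This pair is feasible for $u$, with objective value at least $W^*-\varepsilon/2$. So the returned pair has welfare at least $W^*-\varepsilon$. ∎

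In an $s$-sparse game the columns of $C$ have $\ell_1$-norm at most $s$. Since $\psi(n,s,\varepsilon/4)\le16\,\psi(n,s,\varepsilon)$, Theorem 4 and Lemma 5 give Theorem 1.

*Proof of Corollary 6.* Let $C$ be the biadjacency matrix. For every $u$ in an $(\varepsilon/2)$-cover, maximize $x^\top u$ over probability vectors $x,y$ with entries at most $1/k$ and $\|Cy-u\|_\infty\le\varepsilon/2$. As above, the best pair found has $x^\top Cy$ at least the maximum density minus $\varepsilon$. Now replace $x$, and then $y$, by a vertex of its polytope $\{w\in\Delta:\|w\|_\infty\le1/k\}$ that maximizes $x^\top Cy$. The value does not decrease, and the vertices are the uniform distributions on $k$-element sets. ∎

## 6 Lower bounds

We use the hypothesis of Dinur [13] and Manurangsi and Raghavendra [22] in the following form. The bound on occurrences is obtained by the linear-size reduction of [24].

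> **Gap-ETH.** There are rational constants $c_0,\gamma\in(0,1)$ and an integer $d$ such that no algorithm solves the following problem in time $O(2^{c_0N})$. The input is a formula with at most $N$ variables and at most $N$ clauses. Every clause has three literals, not necessarily distinct, and every variable has at most $d$ occurrences. The task is to distinguish satisfiable formulas from those in which every assignment violates more than $\gamma N$ clauses.

For the proof of Theorem 2, fix the constants
$$\eta=\frac\gamma{4d},\qquad\delta=\frac\eta{3(d+2)},\qquad\kappa=\frac\delta{40}.$$

### 6.1 From bilinear systems to games

A *system* consists of a matrix $C$ with entries in $[-1,1]$, a target $\theta\in(0,1]$, a list of linear inequalities on $x$, and a list of linear inequalities on $y$. All coefficients and right-hand sides have absolute value at most four. The *size* of the system is the total number of rows, columns and inequalities. Its *sparsity* is the largest number of non-zero entries in a column of $C$.

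For $\tau\ge0$, a *$\tau$-solution* is a pair of probability vectors $x,y$ such that

- $x^\top Cy\ge(1-\tau)\theta$,
- $(Cy)_i\le(1+\tau)\theta$ for all $i$, and
- every listed inequality holds up to an additive error of $\tau\theta$.

**Lemma 11.** *From a system of size $R$ one can construct a game of the same sparsity, with at most $2R+1$ strategies per player, such that the following hold for every $\varepsilon\le\kappa^2\theta$.*

1. *If the system has a $0$-solution, the game has an exact equilibrium of welfare $\kappa\theta$.*
2. *If the game has an $\varepsilon$-equilibrium of welfare at least $\kappa\theta-\varepsilon$, the system has a $\delta$-solution.*

*Proof.* Add the inequalities $(Cy)_i\le\theta$ to the list for $y$. Let $F$ have a row $(a-\beta\mathbf 1)/8$ for every inequality $a\cdot y\le\beta$ of this list, and one zero row. Define $E$ in the same way from the list for $x$. Put
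$$A=\begin{pmatrix}\kappa C&-E^\top\\F&0\end{pmatrix},\qquad B=\begin{pmatrix}0&E^\top\\-F&0\end{pmatrix}.$$
Then $A+B$ is $\kappa C$ padded with zeros.

A $0$-solution satisfies $Fy\le0$, $Ex\le0$ and $\max_i(Cy)_i=x^\top Cy=\theta$. Played in the upper left block, it is an exact equilibrium with payoffs $\kappa\theta$ and $0$.

For the second claim, let $x,y$ be the restrictions of the $\varepsilon$-equilibrium to the upper left block, and let $|x|,|y|$ be their total masses. Put $v=x^\top Cy$. The welfare is $\kappa v$, so $v\ge(1-\kappa)\theta$.

Let $\nu$ be the largest entry of $Fy$ and $Ex$. The best-response payoffs of the players are at least $\max Fy\ge0$ and $\max Ex\ge0$, and their sum is at most $\kappa v+2\varepsilon$. Hence $\nu\le\kappa v+2\kappa^2\theta$. The added inequalities give $(Cy)_i\le\theta|y|+8\nu$, and so
$$v\le\theta|x||y|+8\nu .$$
Together these bounds yield $\nu\le\kappa\theta(1+2\kappa)/(1-8\kappa)\le2\kappa\theta$. It follows that $|x||y|\ge1-17\kappa\ge\frac12$.

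Now normalize $x$ and $y$. The value $x^\top Cy$ does not decrease, and every inequality holds up to an error of $16\nu\le32\kappa\theta\le\delta\theta$. ∎

### 6.2 Encoding a formula

Consider a formula as in Gap-ETH with exactly $N$ variables. We represent truth values by $\pm1$, so a literal has the form $\pm z_v$. Let $\mathcal L$ be the following list of at most $3N$ linear forms:

- $z_v$ and $-z_v$, for every variable $v$;
- the negated sum of the three literals, for every clause.

A vector $z\in\{-1,1\}^N$ satisfies the formula exactly when $g(z)\le1$ for all $g\in\mathcal L$. Write $a^+=\max(a,0)$, and call $z\in\mathbb R^N$ *good* if
$$\sum_{g\in\mathcal L}(g(z)-1)^+\le\eta N\qquad\text{and}\qquad\|z\|_1\ge(1-\eta)N .$$

**Lemma 12.** *If there is a good vector, then some assignment violates at most $\gamma N/2$ clauses.*

*Proof.* Let $\hat z\in\{-1,1\}^N$ be a sign vector of the good vector $z$. Since $|z_v-\hat z_v|=1-|z_v|+2(|z_v|-1)^+$, we have $\|z-\hat z\|_1\le3\eta N$. The form $g$ of a violated clause has $g(\hat z)=3$, so
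$$2\le(g(z)-1)^++|g(z-\hat z)|.$$
Summing over the violated clauses shows that there are at most $(1+3d)\eta N/2\le\gamma N/2$ of them. ∎

We say that a system *encodes* the formula if it has a $0$-solution whenever the formula is satisfiable, and every $\delta$-solution yields a good vector. We give two encodings. The first one handles $s<\ln n$.

**Lemma 13.** *If $N=k\ell$, then the formula is encoded by a system of sparsity $1$, target $\theta=1/k$ and size $O(k2^\ell)$.*

*Proof.* Split the variables into $k$ blocks of size $\ell$. Both rows and columns are pairs $(b,\sigma)$, where $b$ is a block and $\sigma$ is an assignment to it. Let $C$ be the identity matrix. For a variable $v$ in block $b$, put $u_v=\sum_\sigma y_{b,\sigma}\sigma_v$. The inequalities are
$$\sum_\sigma x_{b,\sigma}\le\theta\ \text{ for every block }b,\qquad g(u)\le\theta\ \text{ for every }g\in\mathcal L.$$

Given a satisfying assignment, let $x=y$ be uniform on its $k$ restrictions to the blocks. This is a $0$-solution.

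Given a $\delta$-solution, put $z=ku$. Then $g(z)\le1+\delta$ for all $g$, so $\sum_g(g(z)-1)^+\le3\delta N$. Let $\mu_b=\max_\sigma y_{b,\sigma}$. We have
$$(1-\delta)\theta\le x^\top y\le(1+\delta)\theta\sum_b\mu_b,$$
so $\sum_b\mu_b\ge1-2\delta$. Every variable $v$ in block $b$ satisfies $|u_v|\ge2\mu_b-\sum_\sigma y_{b,\sigma}$. Summing over $v$ gives $\|z\|_1\ge(1-4\delta)N$. Thus $z$ is good. ∎

The second encoding needs a small set of sparse vectors whose convex hull contains a cube. The dense case $q=1$ of the next lemma is a known property of random sign vectors; see [15].

**Lemma 14.** *For every positive integer $a$ there is an integer $\ell_a$ with the following property. For every positive multiple $\ell$ of $\ell_a$ and every positive integer $q$, there is a set $V\subseteq\{-1,0,1\}^{qa^2\ell}$ such that*

- *$|V|\le q16^\ell$,*
- *every vector in $V$ has $a^2\ell$ non-zero entries, and*
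- *the convex hull of $V$ contains all vectors of $\ell_\infty$-norm at most $1/(4aq)$.*

*For fixed $a$, the set can be constructed in time polynomial in $q16^\ell$.*

*Proof.* First let $q=1$. Fix $\lambda\in\mathbb R^{a^2\ell}$ with $\|\lambda\|_1=1$, and split the coordinates into $\ell$ chunks of size $a^2$. Let $v$ be a uniformly random sign vector.

For a chunk $J$, the sum $Z=\sum_{i\in J}v_i\lambda_i$ is symmetric and satisfies $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. By the Paley–Zygmund inequality, with probability at least $3/32>1/11$ we have
$$Z\ge\tfrac12\|\lambda_J\|_2\ge\|\lambda_J\|_1/(2a).$$
The chunks are independent, so $v\cdot\lambda\ge1/(2a)$ with probability at least $11^{-\ell}$.

The unit sphere of $\ell_1$ has a $1/(4a)$-net with at most $(9a)^{a^2\ell}$ points. Draw $16^\ell$ independent sign vectors. The probability that some net point has inner product less than $1/(2a)$ with all of them is at most $(9a)^{a^2\ell}\exp(-(16/11)^\ell)$. This is less than one for a suitable $\ell=\ell_a$.

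For this $\ell$ we obtain a set $V$ with $\max_{v\in V}v\cdot\lambda\ge\|\lambda\|_1/(4a)$ for all $\lambda$. By the separation theorem, its convex hull contains the cube of radius $1/(4a)$. This set depends only on $a$.

For multiples of $\ell_a$, take Cartesian powers; the convex hull of a product is the product of the convex hulls. For general $q$, take the union of $q$ copies supported on disjoint sets of coordinates. Every vector of $\ell_\infty$-norm at most $1/(4aq)$ is the average of $q$ vectors, one from the hull of each copy. ∎

**Lemma 15.** *Let $N=tk$. Suppose that the vectors of $V\subseteq\{-1,0,1\}^k$ have at most $r$ non-zero entries each, and that their convex hull contains $[-\theta,\theta]^k$. Then the formula is encoded by a system of sparsity at most $r2^t$, target $\theta$ and size $O(k2^t+t|V|)$.*

*Proof.* Index the variables by $(b,i)\in[t]\times[k]$, and call $b$ the *block* of the variable. The rows are the pairs $(i,\sigma)\in[k]\times\{-1,1\}^t$, and the columns are the pairs $(b,v)\in[t]\times V$. The corresponding entry of $C$ is $\sigma_bv_i$. Put
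$$\xi_i=\sum_\sigma x_{i,\sigma},\qquad u_{b,i}=\sum_vy_{b,v}v_i,\qquad\text{so that}\quad(Cy)_{i,\sigma}=\sum_b\sigma_bu_{b,i}.$$

Color the forms in $\mathcal L$ so that forms of the same color involve disjoint sets of blocks. A form involves at most three blocks, and a block is involved in at most $(d+2)k$ forms. Hence the greedy coloring uses at most $3(d+2)k$ colors. Each color class has at most $t$ members. The inequalities are
$$v\cdot\xi\le\frac{v\cdot\mathbf 1}k\ \text{ for }v\in V,\qquad\sum_{g\in T}g(u)\le\frac{\theta|T|}t\ \text{ for every subset }T\text{ of a color class}.$$
Because of the coloring, every $y_{b,v}$ has a coefficient of absolute value at most three. The bounds on size and sparsity are immediate.

Let $z^*$ be a satisfying assignment. Let $x$ be uniform on the $k$ rows $(i,(z^*_{b,i})_b)$. Let $y$ give mass $1/t$ to every block $b$, distributed so that the conditional mean of $v$ is $\theta(z^*_{b,i})_i$. Then $u=\theta z^*/t$ and $\xi=\mathbf 1/k$, so $(x,y)$ is a $0$-solution.

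Now take a $\delta$-solution and put $z=tu/\theta$. In each color class, let $T$ consist of the forms with $g(z)>1$. The inequality for $T$ gives $\sum_{g\in T}(g(z)-1)\le\delta t$. Summing over the classes gives
$$\sum_{g\in\mathcal L}(g(z)-1)^+\le3(d+2)\delta N=\eta N.$$

The inequality $v\cdot(\xi-\mathbf 1/k)\le\delta\theta$ extends from $V$ to its convex hull, so $\|\xi-\mathbf 1/k\|_1\le\delta$. Let $\mu_i=\sum_b|u_{b,i}|$. Then $\mu_i=\max_\sigma(Cy)_{i,\sigma}\le2\theta$, and
$$(1-\delta)\theta\le\sum_i\xi_i\mu_i\le\frac{\|u\|_1}k+2\delta\theta .$$
Hence $\|z\|_1\ge(1-3\delta)N$, and $z$ is good. ∎

### 6.3 Choosing the parameters

*Proof of Theorem 2.* Fix $\varepsilon\le\kappa^2/4$. Let $Q$ be the largest power of two not exceeding $\kappa^2/(4\varepsilon)$, and put $\theta=1/(4Q)$. Then $Q=\Theta(1/\varepsilon)$ and $\varepsilon\le\kappa^2\theta$.

Let $n$ be large in terms of $\varepsilon$. Let $\ell$ be the largest integer at most $\frac18\log_2n$ that is a multiple of all $\ell_a$ with $a\le Q$. Then $\ell=\Theta(\ln n)$, $\ell\le\frac14\ln n$ and $16^\ell\le\sqrt n$. Write
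$$s=s(n),\qquad X=\sqrt{s/\ln n},\qquad\Psi(n)=\psi(n,s,\varepsilon)\ln n .$$

We claim that, for some $N\ge\Psi(n)/K$, formulas with $N$ variables are encoded by systems of sparsity at most $s$ and target $\theta$. Here $K$ is a constant that depends only on $d$ and $\gamma$.

If $X<1$, apply Lemma 13 with $k=4Q$. Then $N=4Q\ell$ and $\psi\le2/\varepsilon$, as required.

If $X\ge1$, let $a$ be the largest power of two not exceeding $\min(Q,X)$. Put $q=Q/a$ and $t=1+\lfloor\log_2(X/a)\rfloor$, and apply Lemmas 14 and 15 with $k=qa^2\ell$. The sparsity is at most $a^2\ell2^t\le2X^2\ell\le s$, and $N=tQa\ell$. There are two cases.

- If $X\le Q$, then $a>X/2$. So $N=\Omega(X\ln n/\varepsilon)$, while $\psi\le2X/\varepsilon$.
- If $X>Q$, then $a=Q$. So $N=\Omega(t\ln n/\varepsilon^2)$, while $\varepsilon X\le X/Q<2^t$ gives $\psi=O(t/\varepsilon^2)$.

This proves the claim. Since $2^t\le2\sqrt n$, all these systems have size $O_\varepsilon(\sqrt n\log n)$. The game of Lemma 11 thus has at most $n$ strategies per player, and its payoffs have $O(\log n)$ bits. We duplicate columns until there are exactly $n$. This affects neither the sparsity nor the conclusions of the lemma.

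Now take a large instance of the Gap-ETH problem with size parameter $N_0$. Let $n\ge4$ be the least power of two with $\Psi(n)\ge KN_0$. Regularity of $s$ gives $\Psi(n)\le4\Psi(n/2)$, so $\Psi(n)\le4KN_0$.

Take $\lfloor N/N_0\rfloor$ disjoint copies of the formula, add unused variables until there are $N$, and construct the game. If the formula is satisfiable, then $W^*\ge\kappa\theta$. In the other case every assignment violates more than $\gamma N/2$ clauses. By Lemmas 11 and 12, every $\varepsilon$-equilibrium then has welfare less than $\kappa\theta-\varepsilon$. So an algorithm for Best Approximate Equilibrium distinguishes the two cases.

The construction takes time $n^{O(1)}$ with an absolute constant in the exponent, and $\ln n\le\varepsilon\Psi(n)$. If the algorithm runs in time $O(n^{c\psi})$, the total time is
$$O\bigl(e^{O(\varepsilon KN_0)}+e^{4cKN_0}\bigr).$$
For sufficiently small $c$ and $\varepsilon_0$, this contradicts Gap-ETH. ∎

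### 6.4 Arbitrary equilibria

*Proof of Theorem 3.* We may ignore isolated players. Let $U$ and $V$ be the two sides of the graph. Fix an integer $t$, assume $N\ge t$, and put $k=9\lceil N/t\rceil$.

Split $V$ into $t$ blocks of size at most $\lceil N/t\rceil$. Greedily split $U$ into $k$ groups so that no two players of a group have neighbors in a common block. Then each group has at most $t$ players, and at most three edges join a given group to a given block.

We define a two-player game. A row consists of a group $i$, a string in $\{0,1\}^t$ that specifies actions for this group, and a vector $\sigma\in\{-1,1\}^t$. A column consists of a block $b$, a string in $\{0,1\}^k$ that specifies actions for this block, and a vector $\tau\in\{-1,1\}^k$. Let $\beta=\min(1,\gamma/900)$. The payoffs have two parts.

- As in Althöfer's gadget [4], the column player pays the row player $(\sigma_b-\bar\sigma)-(\tau_i-\bar\tau)$, where a bar denotes the mean entry.
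- Each player receives $\beta$ times the payoff of its own side on the edges between group $i$ and block $b$.

Dividing by seven brings the payoffs into $[-1,1]$. We analyze a $\beta^2$-equilibrium of the unscaled game.

Let $\xi$ and $\chi$ be the distributions of $i$ and $b$, and let $d_\xi,d_\chi$ be their $\ell_1$-distances from uniform. By choosing $i$ uniformly and $\sigma$ optimally, the row player can earn at least $d_\chi$. Likewise, the column player can earn at least $d_\xi$. The welfare is at most $6\beta$, so
$$d_\xi+d_\chi\le6\beta+2\beta^2\le8\beta.$$

Give each polymatrix player the marginal distribution of its action, conditioned on its group or block being chosen. If that event has probability zero, choose the distribution arbitrarily.

Suppose that the row player keeps $i$ and $\sigma$, but replaces all actions by best responses to this profile. The gain is $\beta\sum_{i,b}\xi_i\chi_b\Gamma_{ib}$, where $\Gamma_{ib}\in[-3,3]$ is the expected change of payoff on the edges between $i$ and $b$. This gain is at most $\beta^2$. The total regret of the players in $U$ is therefore
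$$\sum_{i,b}\Gamma_{ib}\le kt\bigl(\beta+3(d_\xi+d_\chi)\bigr)\le18N\cdot25\beta .$$
The same bound holds for $V$, so the average regret is at most $900\beta\le\gamma$.

The game has $n=t4^k$ columns and $k4^t\le4^t\ln n$ rows. Hence it is $s(n)$-sparse for large $N$. The required accuracy does not depend on $t$, so the assumed PTAS takes time $n^{O(1)}=2^{O(N/t)}$, with a constant independent of $t$. It remains to choose $t$ large enough. ∎

## 7 Conclusion

We showed that approximate equilibria of $s$-sparse games can be computed in time $2^{O(s/\varepsilon)}n^{O(1/\varepsilon)}$, which extends the known PTAS from constant to logarithmic sparsity. When near-optimal welfare is required, we determined the optimal exponent up to a constant factor, assuming Gap-ETH.

We have not proved matching bounds for finding an arbitrary $\varepsilon$-equilibrium. Theorem 3 suggests that the threshold for a PTAS is the same, but it says nothing about the dependence on $\varepsilon$. Can an arbitrary $\varepsilon$-equilibrium be found in time $f(s,\varepsilon)\,n^{O(1)}$? It would also be interesting to extend Theorem 1 to three or more players, where the programs of Section 5 are no longer linear.
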